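\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\free}{\mathrm{free}}
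\newcommand{\lin}{\mathrm{line}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\Hd}{\textup{(\textbf{H}$_d$)}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[Bai-Yin theorem in the Breuer-Major regime]
{The Bai-Yin theorem in the Breuer-Major regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bai-Yin theorem; correlated random matrices; long memory;
Hermite rank; Ornstein-Uhlenbeck smoothing; paving; free probability.}

\begin{document}

\begin{abstract}
We extend the Bai-Yin theorem to random matrices whose entries are a
function of a stationary Gaussian field on $\Z^2$. The function is merely
measurable with a {\it finite fourth moment}, and the field may have long
memory, within a range determined by the Hermite rank. Almost surely, the
spectrum is asymptotic in Hausdorff distance to a deterministic set that
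depends only on the covariance of the entries. For rectangular matrices,
the largest singular value converges to an explicit limit, and it is
unbounded if the fourth moment is infinite. For fractional Gaussian noise
and Hermite rank at least two, the admissible range of memory is exactly
that of the Breuer-Major theorem.

The proof avoids cumulant expansions. We cut the index set into finitely
many pieces, on each of which the field contains an independent white
noise. Conditioning then splits the matrix into a part with independent
entries and a smooth part. The long-range component of the smooth part is
removed by an iterated matrix Poincar\'e inequality, and what is left is
compared with a Gaussian matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1988, Z.D.~Bai and Y.Q.~Yin \cite{BY88} determined when the largest
eigenvalue of a Wigner matrix converges almost surely to the edge of the
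semicircle law. Two moments of the entries govern the bulk of the spectrum,
whereas the edge requires four. The same dichotomy was established for
sample covariance matrices in \cite{YBK88,BSY88}.

We study this question for nonlinear functions of a Gaussian field, the
model of dependence considered by Breuer and Major \cite{BM83}. Equip
$\T=[-\pi,\pi)$ with the Lebesgue measure of total mass one. Let
$(G_a)_{a\in\Z^2}$ be a centered stationary Gaussian field with unit
variance and spectral density $\fm$, so that
\[
\rho(a):=\E[G_0G_a]=\int_{\T^2}e^{\ii a\cdot\xi}\,\fm(\xi)\,d\xi .
\]
Write $\g$ for the standard Gaussian law and $H_q$ for the monic Hermite
polynomials. A function $\varphi\in L^2(\g)$ has {\bf Hermite rank} at least
$d\ge1$ if
\begin{equation}\label{her}
\varphi=\sum_{q\ge d}c_qH_q ,
\end{equation}
and rank exactly $d$ if moreover $c_d\ne0$. Given $m=m(n)$ with
$m/n\to c\in(0,\infty)$, set
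\begin{equation}\label{def_Y}
Y_n=\frac1{\sqrt n}\big(\varphi(G_{(i,j)})\big)_{1\le i\le m,\ 1\le j\le n}.
\end{equation}
Every law on $\R$ is an image of $\g$, so the classical result can be stated
as follows.

\begin{theorem}[\cite{YBK88,BSY88}]\label{thm_BY}
Suppose that the $G_a$ are independent and that $\varphi\in L^2(\g)$ is
centered. If $\varphi\in L^4(\g)$, then
$\|Y_n\|\to(1+\sqrt c)\|\varphi\|_{L^2(\g)}$ almost surely. Otherwise,
$\limsup_n\|Y_n\|=\infty$ almost surely.
\end{theorem}

For dependent entries, the bulk is well understood. Banna, Merlev\`ede and
Peligrad \cite{BMP15} showed that, for functions of an i.i.d.\ field with
finite variance, the empirical spectral distribution behaves as in the
Gaussian case; see also \cite{PP16}. The edge is understood for jointly
Gaussian entries \cite{BK99,BBH23,BCSH}, for linear transforms of matrices
with i.i.d.\ entries \cite{BS98}, and for sums of independent random
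matrices \cite{BrH24}.

Results on the edge under nonlinear dependence ask for much more than
Theorem~\ref{thm_BY}. Erd\H os, Kr\"uger and Schr\"oder \cite{EKS19} and
Reker \cite{Rek22} assume moments of all orders, together with summability
conditions on the joint cumulants. Fan, Ma, Paquette and Wang \cite{FMPW26}
treat independent columns whose quadratic forms are concentrated. The work
closest to ours is the recent preprint of Banna, Dabo and Merlev\`ede
\cite{BDM26}, which proves spectral universality for nonlinear functions of
an i.i.d.\ field under decay conditions on coupling coefficients.

To our knowledge, it has remained open whether four moments suffice in the
model \eqref{def_Y}, and how much memory the edge can tolerate. Linear long
memory makes the norm diverge \cite{MNT19}. We show that a higher Hermite
rank prevents this divergence, and that the fourth moment is then once again
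the exact condition on $\varphi$.

\subsection{Main results: \textsf{the Bai-Yin theorem under dependence}}

Our only assumption on the field is the following, where $d/(d-1)=\infty$ if
$d=1$.

\medskip
\noindent
\Hd\quad {\it For some $\eps\in(0,1]$, the two functions
\[
x\mapsto\int_\T\fm(x,y)^{1+\eps}\,dy
\qquad\text{and}\qquad
y\mapsto\int_\T\fm(x,y)^{1+\eps}\,dx
\]
belong to $L^{d/(d-1)}(\T)$.}

\medskip
This holds for every $d$ when $\fm$ is bounded, and in particular when
$\rho\in\ell^1(\Z^2)$. It also holds when $\fm(\xi)\le C|\xi|^{\alpha-2}$
with $\alpha d>1$; see Examples \ref{exam1} and \ref{exam2}.

We begin with symmetric matrices. For $a=(i,j)$, put
$E_a=e_ie_j^T+e_je_i^T$ if $i<j$, and $E_a=e_ie_i^T$ if $i=j$. Given
arbitrary sets $\cI_N\subset\{(i,j):1\le i\le j\le N\}$, define
\begin{equation}\label{def_X}
X_N=\frac1{\sqrt N}\sum_{a\in\cI_N}\varphi(G_a)E_a .
\end{equation}
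A centered symmetric random matrix with square-integrable entries can be
written as $X=\sum_k\xi_kB_k$, with deterministic $B_k$ and with $(\xi_k)$
orthonormal in $L^2(\Omega)$. Its {\bf free model} \cite{BBH23} is the
operator
\[
X^\free=\sum_kB_k\otimes s_k ,
\]
where $(s_k)$ is a free semicircular family. For a deterministic symmetric
$A$, we abbreviate $A\otimes\mathbf 1+X^\free$ to $A+X^\free$. The spectrum
of this operator is a deterministic set, determined by $A$ and the covariance
of the entries of $X$. In the terminology of \cite{EKS19}, it is the support
of the self-consistent density of states. We write $\spc$ for the spectrum
and $\dH$ for the Hausdorff distance.

\begin{theorem}[\textsf{The whole spectrum}]\label{thm_1}
Assume \Hd, and let $\varphi\in L^4(\g)$ have Hermite rank at least $d$. Let
$A_N$ be deterministic symmetric $N\times N$ matrices with
$\sup_N\|A_N\|<\infty$. Then $\sup_N\|X_N^\free\|<\infty$ and, almost surely,
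\[
\dH\big(\spc(A_N+X_N),\ \spc(A_N+X_N^\free)\big)\longrightarrow0 .
\]
\end{theorem}

The proof occupies Sections \ref{SEC_31} and \ref{SEC_32}. Its main
difficulty is that $\varphi$ has no regularity and no moment to spare.
Suppose for a moment that $G=\sqrt{1-\delta}\,U+\sqrt\delta\,W$, where $W$ is
a white noise independent of $U$. Then
\begin{equation}\label{split}
\varphi(G_a)=\big(\varphi(G_a)-\E[\varphi(G_a)\,|\,U]\big)+P_\delta\varphi(U_a),
\end{equation}
where $P_\delta$ is an Ornstein-Uhlenbeck operator. Given $U$, the first terms
are independent and centered, so that bounds for independent entries apply.
The second term is a smooth function of $U_a$, so that Gaussian calculus
applies. There is no such white noise when $\fm$ is not bounded away from
zero. However, the paving theorem of Marcus, Spielman and Srivastava
\cite{MSS15} provides one on each of finitely many subsets of the indices.
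Splitting the index set costs a constant factor in the norm. We therefore use
\eqref{split} only for the error made in approximating $\varphi$ by a smooth
function.

For the matrices \eqref{def_Y}, we can identify the limit and prove the
converse. The field $(\varphi(G_a))_{a\in\Z^2}$ has spectral density
$S=\sum_{q\ge d}q!\,c_q^2\,\fm^{*q}$. Define
\[
\cK v(x)=\int_\T S(x,y)v(y)\,dy,\qquad
\cK^*u(y)=\int_\T S(x,y)u(x)\,dx,
\]
and
\begin{equation}\label{def_L}
\Lambda=\inf_{u,v}\ \max\Big\{\Big\|\frac1u+\cK v\Big\|_{L^\infty(\T)},\
\Big\|\frac1v+c\,\cK^*u\Big\|_{L^\infty(\T)}\Big\},
\end{equation}
where $u,v$ range over positive measurable functions on $\T$ that are bounded
away from $0$ and $\infty$.

\begin{theorem}[\textsf{The largest singular value}]\label{thm_2}
Assume \Hd, and let $\varphi\in L^2(\g)$ have Hermite rank at least $d$.

\smallskip\noindent
{\rm(i)} If $\varphi\in L^4(\g)$, then $\|Y_n\|\to\Lambda<\infty$ almost
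surely.

\smallskip\noindent
{\rm(ii)} If $\varphi\notin L^4(\g)$, then $\limsup_n\|Y_n\|=\infty$ almost
surely.
\end{theorem}

Theorem \ref{thm_2} is proved in Section \ref{SEC_33}. For $\fm\equiv1$, it
reduces to Theorem \ref{thm_BY}.

\begin{remark}
(i) Neither the covariances of $G$ nor those of the entries need be summable
(Example \ref{exam2}). No independence between rows or columns and no lower
bound on $\fm$ is assumed. Indicator functions are allowed, so
Theorem~\ref{thm_1} applies to the centered adjacency matrix of a graph
obtained by thresholding the field.

\smallskip\noindent
(ii) Our results are of first order. Unlike the local laws in
\cite{EKS19,FMPW26}, they give no rate of convergence. We do not treat
singular spectral measures. Condition \Hd\ is sharp for power singularities
in the sense of Theorem \ref{thm_3} below, but we do not claim that it is
necessary in general.

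\smallskip\noindent
(iii) Several techniques are borrowed. Mansanarez, Poly and Zheng
\cite{MPZ26} split $\varphi(G_k)$ into a conditionally centered term and an
Ornstein-Uhlenbeck smoothed term, and recover innovations on finitely many
subsequences, to prove a functional central limit theorem. We use both devices
in Section \ref{SEC_32}, with a latent field in place of the past and with
paving in place of arithmetic progressions. The interpolation of resolvent
moments and Lemma \ref{lem_trace} follow Brailovskaya and van Handel
\cite{BrH24}. The double integration by parts is in the spirit of Chatterjee's
second order Poincar\'e inequality \cite{Cha09}. Iteration of the
noncommutative Khintchine inequality goes back to Haagerup and Pisier
\cite{HP93}; see also \cite{BLNH}.
\end{remark}

\subsection{Application to fractional Gaussian noise}

Suppose that the rows $(G_{(i,j)})_{j\in\Z}$, $i\in\Z$, are independent
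fractional Gaussian noises with Hurst index $H\in(0,1)$. Then $Y_n^TY_n$ is,
up to a factor, the sample covariance matrix of $m$ copies of a nonlinear time
series. Here $S(x,y)=S(y)$ is the spectral density of that series.

\begin{theorem}\label{thm_3}
In this setting, let $\varphi\in L^2(\g)$ have Hermite rank exactly $d\ge2$.
If $\varphi\in L^4(\g)$ and $H<1-\frac1{2d}$, then almost surely
\begin{equation}\label{lim_fgn}
\lim_{n\to\infty}\|Y_n\|^2
=\inf_{0<\theta<1/(c\|S\|_\infty)}
\Big\{\frac1\theta+\int_\T\frac{S(y)}{1-c\,\theta S(y)}\,dy\Big\}<\infty .
\end{equation}
In every other case, $\limsup_n\|Y_n\|=\infty$ almost surely.
\end{theorem}

The inequality $H<1-\frac1{2d}$ is precisely the summability condition of the
Breuer-Major theorem for a single row.

\medskip\noindent
{\bf $\bullet$ Organization of the paper.}
Section \ref{SEC2} gathers Gaussian tools (Section \ref{SEC_21}), matrix
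inequalities (Section \ref{SEC_22}), and the consequences of \Hd\ that we need
(Section \ref{SEC_23}). Section \ref{SEC3} contains the proofs of the three
theorems, along with examples.

\section{Preliminaries}\label{SEC2}

\noindent
$\bullet$ {\bf Notations.}
For a function $f$ on $\R$, $\|f\|_r$ is its norm in $L^r(\g)$. For a matrix
$F$, $\|F\|$ is its operator norm and $\|F\|_{S_r}$ its Schatten norm. For a
random variable or random matrix, $\|F\|_k=(\E\|F\|^k)^{1/k}$. The entrywise
product is denoted by $\circ$, and $Z$ is a standard normal variable.

Fix $N$ and $\cI\subset\{(i,j):1\le i\le j\le N\}$. A {\it line} is the set of
elements of $\cI$ with a given first coordinate, or with a given second
coordinate. There are at most $2N$ lines, each with at most $N$ elements. For
$w\in\R^\cI$ and a matrix $Q$ indexed by $\cI$, put
\[
\cM(w)=\frac1{\sqrt N}\sum_{a\in\cI}w_aE_a,\qquad
[w]=\max_\ell\Big(\frac1N\sum_{a\in\ell}w_a^2\Big)^{1/2},\qquad
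\|Q\|_\lin=\max_\ell\|Q_{\ell\ell}\|,
\]
where $\ell$ runs over the lines and $Q_{\ell\ell}$ is the corresponding
principal submatrix. The matrix $\sum_aw_a^2E_a^2$ is diagonal, and
\begin{equation}\label{diag}
\Big\|\frac1N\sum_aw_a^2E_a^2\Big\|\le2[w]^2 .
\end{equation}
Throughout, $p=\lceil(\log N)^2\rceil$. Thus $N^{1/p}\to1$, while $2^{-p}$
decays faster than any power of $N$.

\subsection{Gaussian tools}\label{SEC_21}

We use the following Gaussian H\"older inequality.

\begin{proposition}[{\cite[Theorem 1]{CDP15}}]\label{prop_CDP}
Let $(U_a)$ be a centered Gaussian vector with unit variances, whose covariance
matrix has norm at most $r$. Then $\E\prod_af_a(U_a)\le\prod_a\|f_a\|_r$ for all
measurable $f_a\ge0$.
\end{proposition}

Next, let $V,\widetilde V$ be independent centered Gaussian vectors with
covariance $Q$, and let $V^s=sV+\sqrt{1-s^2}\,\widetilde V$. The classical
covariance identity states that, for $C^1$ functions with bounded gradients,
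\begin{equation}\label{cov}
\Cov\big(f_1(V),f_2(V)\big)
=\int_0^1\E\big\langle\nabla f_1(V),Q\nabla f_2(V^s)\big\rangle\,ds .
\end{equation}

Finally, for $\delta\in(0,1)$, let
$P_\delta f(x)=\E f(\sqrt{1-\delta}\,x+\sqrt\delta\,Z)$. This operator is a
contraction on every $L^r(\g)$, and $P_\delta H_q=(1-\delta)^{q/2}H_q$. For
bounded measurable $f$, the function $P_\delta f$ is smooth, with
\[
(P_\delta f)^{(j)}(x)=\big(\tfrac{1-\delta}\delta\big)^{j/2}\,
\E\big[f(\sqrt{1-\delta}\,x+\sqrt\delta\,Z)H_j(Z)\big].
\]
H\"older's inequality therefore gives
\begin{equation}\label{smooth}
\|(P_\delta f)^{(j)}\|_r\le C_{j,\delta}\|f\|_r,\qquad r\in\{4,\infty\}.
\end{equation}

\subsection{Matrix inequalities}\label{SEC_22}

The first lemma explains why correlations along lines play a special role.

\begin{lemma}\label{lem_flat}
Let $(x_a)_{a\in\cI}$ and $(y_a)_{a\in\cI}$ be vectors in two Euclidean spaces,
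with Gram matrices $Q_1$ and $Q_2$. Then
\[
\Big\|\sum_{a\in\cI}x_ay_a^T\otimes E_a\Big\|
\le2\,\|Q_1\|_\lin^{1/2}\|Q_2\|_\lin^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_N$ and $w_1,\dots,w_N$ be vectors in the two spaces, with
$\sum_i|u_i|^2=\sum_j|w_j|^2=1$. By the Cauchy-Schwarz inequality,
\[
\Big|\sum_{(i,j)\in\cI}\langle u_i,x_{ij}\rangle\langle y_{ij},w_j\rangle\Big|^2
\le\sum_{(i,j)\in\cI}\langle u_i,x_{ij}\rangle^2
\sum_{(i,j)\in\cI}\langle y_{ij},w_j\rangle^2
\le\|Q_1\|_\lin\|Q_2\|_\lin .
\]
This bounds the contribution of the terms $e_ie_j^T$. The terms $e_je_i^T$,
$i<j$, are treated in the same way.
\end{proof}

\begin{lemma}[\textsf{Matrix Poincar\'e inequality}]\label{lem_poin}
Let $F$ be a $C^1$ function of a standard Gaussian vector $g$, with values in
$\R^{D_1\times D_2}$ and bounded derivatives. If $k\ge2$ and
$k\ge\log(D_1+D_2)$, then, with $C$ universal,
\[
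\|F-\E F\|_k\le C\sqrt k\,\Big(\Big\|\sum_le_l\otimes\partial_lF\Big\|_k
+\Big\|\sum_le_l^T\otimes\partial_lF\Big\|_k\Big).
\]
\end{lemma}

\begin{proof}
Pisier's inequality \cite[Theorem 2.2]{Pis86} gives
$\|F-\E F\|_k\le\frac\pi2\|\sum_l\widetilde g_l\,\partial_lF(g)\|_k$, where
$\widetilde g$ is an independent copy of $g$. For deterministic $B_l$,
\cite[Theorem 1.5]{Tro12} states that
\[
\PP\Big(\Big\|\sum_l\widetilde g_lB_l\Big\|\ge t\Big)\le(D_1+D_2)e^{-t^2/2s^2},
\qquad
s=\Big\|\sum_le_l\otimes B_l\Big\|\vee\Big\|\sum_le_l^T\otimes B_l\Big\|.
\]
It suffices to integrate this bound, conditionally on $g$.
\end{proof}

\begin{lemma}[\textsf{Trace inequality}]\label{lem_trace}
Let $(B^\nu_a)_a$, $\nu=1,2,3$, be finite families of symmetric matrices with
$\|B^\nu_a\|\le b$ and $\|\sum_a(B_a^\nu)^2\|\le s^2$. If $r_\nu\in[1,\infty]$
and $\sum_\nu1/r_\nu=1$, then for all complex matrices $Q_1,Q_2,Q_3$,
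\[
\Big|\sum_a\Tr\big(B^1_aQ_1B^2_aQ_2B^3_aQ_3\big)\Big|
\le b\,s^2\prod_{\nu=1}^3\|Q_\nu\|_{S_{r_\nu}} .
\]
\end{lemma}

\begin{proof}
The matrix $\sum_aB^1_a(Q_1B_a^2Q_2)B^3_a$ is the product of a block row, a
block diagonal matrix and a block column. Its norm is thus at most
$bs^2\|Q_1\|\|Q_2\|$, which settles the case $(r_1,r_2,r_3)=(\infty,\infty,1)$.
Cyclicity of the trace gives the other two extreme cases. The general case
follows by multilinear complex interpolation between Schatten classes.
\end{proof}

We also quote two results on the spectrum. For a centered symmetric random
matrix $X$, let $\sigma(X)^2=\|\E X^2\|$, and let $v(X)^2$ be the norm of the
covariance matrix of its $N^2$ entries. The constants $C$ in the next two
propositions are universal.

\begin{proposition}[{\cite[Corollary 3.12 and Remark 3.13]{BH16}}]\label{prop_BH}
Let $X$ be a symmetric $N\times N$ matrix whose entries on and above the
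diagonal are independent, centered, and bounded by $b$. Then
$\PP(\|X\|>C\sigma(X)+t)\le Ne^{-t^2/(Cb^2)}$ for all $t\ge0$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 2.2]{BCSH}}]\label{prop_free}
Let $\Gamma$ be a centered symmetric $N\times N$ matrix with jointly Gaussian
entries, $N\ge2$, and let $A$ be deterministic and symmetric. For $t\ge0$, with
probability at least $1-e^{-t^2}$,
\[
\dH\big(\spc(A+\Gamma),\spc(A+\Gamma^\free)\big)
\le C\sqrt{v(\Gamma)\sigma(\Gamma)}\,(\log N)^{3/4}+Cv(\Gamma)\,t .
\]
\end{proposition}

When several random matrices are considered together, we build their free
models from a common orthonormal system, so that $X\mapsto X^\free$ is linear.
We have (see \cite{BBH23})
\begin{equation}\label{free_bd}
\|X^\free\|\le2\sigma(X)\le2\|X\|_2,
\end{equation}
as well as Lehner's formula \cite[Corollary 1.5]{Leh99},
\begin{equation}\label{lehner}
\lambda_{\max}(X^\free)=\inf_{D>0}\lambda_{\max}\big(D^{-1}+\E[XDX]\big),
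\end{equation}
where $D$ runs over positive definite complex matrices. We will use without
comment that $\dH(\spc(B),\spc(B'))\le\|B-B'\|$ for self-adjoint operators.

\subsection{Admissible correlations and paving}\label{SEC_23}

With $\eps$ as in \Hd, set $\kappa=1+1/\eps$ and $\beta=\eps/40$.

\begin{definition}\label{def_adm}
Let $K\ge1$. A centered Gaussian vector $(U_a)_{a\in\cI}$ with unit variances is
{\it $K$-admissible} if its covariance matrix is a sum $R=R'+R''$ of two positive
semidefinite matrices, and the following hold.

\smallskip\noindent
(A1) $\#\{b:|R_{ab}|>s\}\le Ks^{-\kappa}$ for all $a\in\cI$ and $s>0$.

\smallskip\noindent
(A2) $\|R'\|\le KN^{1/40}$ and $\max_aR''_{aa}\le KN^{-\beta}$.

\smallskip\noindent
(A3) $\|R^{\circ r}\|_\lin\le KN^{(1-r/d)_+}$ and
$\|R''\circ R^{\circ(r-1)}\|_\lin\le KN^{(1-r/d)_+-\beta}$ for all $r\ge1$.
\end{definition}

Entrywise multiplication by a correlation matrix does not increase the operator
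norm, so it is enough to check (A3) for $r\le d$. The first bound in (A3) is
trivially true for $r=0$ as well.

Suppose that $U$ is $K$-admissible and that $f=\sum_{q\ge d}f_qH_q$. The
variables $f(U_a)\in L^2(\Omega)$ have Gram matrix $\sum_qq!f_q^2R^{\circ q}$.
Lemma \ref{lem_flat} with $x_a=f(U_a)$ and $y_a=1$ gives
$\sigma(\cM(f(U)))\le2\sqrt K\|f\|_2$, whence
\begin{equation}\label{free_f}
\|\cM(f(U))^\free\|\le2\sigma(\cM(f(U)))\le4\sqrt K\,\|f\|_2 .
\end{equation}

\begin{lemma}\label{lem_pave}
Assume \Hd. There are $K\ge1$, $J\in\N$ and $\delta\in(0,\frac12]$, independent
of $N$ and $\cI$, with the following properties.

\smallskip\noindent
{\rm(i)} The vector $(G_a)_{a\in\cI}$ is $K$-admissible.

\smallskip\noindent
{\rm(ii)} The set $\cI$ can be partitioned into at most $J$ sets $\cJ$, for each
of which $(G_a)_{a\in\cJ}$ has the law of $\sqrt{1-\delta}\,U+\sqrt\delta\,W$.
Here $U$ is $K$-admissible, and $W$ is a standard Gaussian vector independent of
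$U$.
\end{lemma}

\begin{proof}
(i) Since $\fm\in L^{1+\eps}(\T^2)$, the Hausdorff-Young inequality gives
$\rho\in\ell^\kappa(\Z^2)$, and (A1) follows. For $T\ge1$, write
\[
\fm=\fm'+\fm'',\qquad\fm'=\fm\wedge T,\qquad
0\le\fm''\le T^{-\eps}\fm^{1+\eps}.
\]
Let $R',R''$ be the covariance matrices with spectral densities $\fm',\fm''$,
for $T=N^{1/40}$. Then (A2) is clear.

By \Hd, both marginals of $\fm$ lie in $L^{d/(d-1)}(\T)$, and those of $\fm''$
have norm $O(T^{-\eps})$ in this space. The marginal of a convolution is the
convolution of the marginals. Hence, by Young's inequality, for $1\le r\le d$,
\begin{equation}\label{young}
\begin{gathered}
\text{the marginals of $\fm^{*r}$ lie in $L^{d/(d-r)}(\T)$, and}\\
\text{those of $\fm''*\fm^{*(r-1)}$ have norm $O(T^{-\eps})$ in $L^{d/(d-r)}(\T)$.}
\end{gathered}
\end{equation}
Restricted to a line, $R^{\circ r}$ and $R''\circ R^{\circ(r-1)}$ are principal
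submatrices of $N\times N$ Toeplitz matrices whose symbols are these marginals.
If $\chi$ is a trigonometric polynomial with $N$ terms and $\int|\chi|^2=1$, then
$|\chi|^2\le N$. So $\int|\chi|^2f\le N^{1/q}\|f\|_{L^q(\T)}$ by H\"older's
inequality. Taking $1/q=1-r/d$ proves (A3).

(ii) Let $Q$ be the covariance matrix on $\cI$ with spectral density
$\fm\wedge1$, and put $2\delta=\int\fm\wedge1\in(0,1]$. Then $Q\le R'$, and
$Q-2\delta I$ has zero diagonal and norm at most one. The paving theorem
\cite[Theorem 6.1]{MSS15} says that the index set of any symmetric matrix with
these two properties can be partitioned into $J=J(\delta)$ sets, such that the
corresponding principal submatrices have norm at most $\delta$. On each such set
$\cJ$, we obtain $R'_{\cJ\cJ}\ge Q_{\cJ\cJ}\ge\delta I$. Let $U$ have covariance
\[
\frac{R_{\cJ\cJ}-\delta I}{1-\delta}
=\frac{R'_{\cJ\cJ}-\delta I}{1-\delta}+\frac{R''_{\cJ\cJ}}{1-\delta}.
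\]
These three matrices are positive semidefinite, and they are bounded above by
$2R_{\cJ\cJ}$, $2R'_{\cJ\cJ}$ and $2R''_{\cJ\cJ}$, respectively. The first has
unit diagonal, and its entries are at most $2|R_{ab}|$ in absolute value.
Entrywise products of positive semidefinite matrices are monotone in each factor.
Therefore $U$ is $2^{\kappa+d}K$-admissible, and it remains to enlarge $K$.
\end{proof}

\begin{lemma}[\textsf{Sums along lines}]\label{lem_line}
Let $U$ be $K$-admissible, and let $\|f\|_4\le L$ and $\|f\|_\infty\le LN^{2/5}$.
Then
\[
\big\|[f(U)]\big\|_{2p}\le\|f\|_4+o(1)\qquad\text{as }N\to\infty,
\]
where the error term depends only on $N,K,L,\eps$.
\end{lemma}

\begin{proof}
Fix a line $\ell$, and expand $\E(\sum_{a\in\ell}f(U_a)^2)^p$ as a sum over
$(a_1,\dots,a_p)\in\ell^p$. Call a position $k$ {\it fresh} if
$|R_{a_ka_l}|\le1/p$ for all $l<k$. The variables at fresh positions have a
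covariance matrix of norm at most $2$. By Proposition \ref{prop_CDP}, each fresh
position contributes a factor $\|f\|_4^2$, and it offers at most $N$ choices of
index. Any other position contributes at most $\|f\|_\infty^2$. Given the earlier
indices, it offers at most $Kp^{\kappa+1}$ choices, by (A1). Summing over the sets
of fresh positions and over the lines, we find
\[
\big\|[f(U)]\big\|_{2p}^2
\le(2N)^{1/p}\big(\|f\|_4^2+Kp^{\kappa+1}L^2N^{-1/5}\big).\qedhere
\]
\end{proof}

\section{Proofs of main results}\label{SEC3}

Section \ref{SEC_31} treats smooth functions of an admissible vector. Section
\ref{SEC_32} bounds the norm for arbitrary functions in $L^4(\g)$ and completes
the proof of Theorem \ref{thm_1}. Theorems \ref{thm_2} and \ref{thm_3} are proved
in Sections \ref{SEC_33} and \ref{SEC_34}.

\subsection{Proof of Theorem \ref{thm_1} (smooth case)}\label{SEC_31}

In the next statement the function may depend on $N$. This will be needed in
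Section \ref{SEC_32}.

\begin{proposition}\label{prop_smooth}
Let $K,L\ge1$ and $t>0$. Let $U$ be $K$-admissible, and let $A$ be symmetric with
$\|A\|\le L$. Let $h\in C^\infty(\R)$ have Hermite rank at least $d$, with
\[
\|h^{(j)}\|_4\le L\quad\text{and}\quad\|h^{(j)}\|_\infty\le LN^{2/5},
\qquad0\le j\le2d .
\]
Put $X=\cM(h(U))$. Then, for $N\ge N_0(K,L,t,d,\eps)$,
\[
\PP\big(\dH(\spc(A+X),\spc(A+X^\free))>t\big)\le N^{-2}.
\]
\end{proposition}

\begin{proof}
In this proof, constants and $o(1)$ terms depend only on $K,L,d,\eps$. Write
$U_a=\langle v_a,g\rangle$, where $g=(g',g'')$ is standard Gaussian in
$\R^\cI\oplus\R^\cI$ and $v_a=(v'_a,v''_a)$, the families $(v'_a)$ and $(v''_a)$
having Gram matrices $R'$ and $R''$. Put
\[
V_a=\langle v'_a,g'\rangle,\qquad h_a(x)=\E h(x+|v''_a|Z),\qquad
X'=\E[X\,|\,g']=\cM\big((h_a(V_a))_a\big).
\]
We have $h_a^{(j)}(V_a)=\E[h^{(j)}(U_a)\,|\,g']$, and $[\,\cdot\,]$ is a norm. So
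Jensen's inequality and Lemma \ref{lem_line} give, for $0\le j\le2d$,
\begin{equation}\label{line_h}
\big\|[(h_a^{(j)}(V_a))_a]\big\|_{2p}\le\big\|[h^{(j)}(U)]\big\|_{2p}\le C,
\qquad\|h_a^{(j)}\|_\infty\le LN^{2/5}.
\end{equation}

\medskip\noindent
{\bf Step 1: removal of the long-range component.} We claim that
\begin{equation}\label{step1}
\|X-X'\|_{2p}\le Cp^dN^{-\beta/2}.
\end{equation}
For $r\ge1$ and $s\ge0$ with $r+s\le2d$, define
\[
F_{r,s}=\frac1{\sqrt N}\sum_ah^{(r+s)}(U_a)\,x_ay_a^T\otimes E_a,
\qquad x_a=v_a^{\otimes(r-1)}\otimes v''_a,\quad y_a=v_a^{\otimes s}.
\]
The Gram matrices of $(x_a)$ and $(y_a)$ are $R''\circ R^{\circ(r-1)}$ and
$R^{\circ s}$. The dimensions of $F_{r,s}$ are polynomial in $N$, so Lemma
\ref{lem_poin} applies with $k=2p$ for large $N$. We use it for $X$ in the
variable $g''$, and for $F_{r,s}$ in the variable $g$. This yields
\begin{equation}\label{iter}
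\begin{aligned}
\|X-X'\|_{2p}&\le C\sqrt p\,\|F_{1,0}\|_{2p},\\
\|F_{r,s}\|_{2p}&\le\|\E F_{r,s}\|
+C\sqrt p\,\big(\|F_{r+1,s}\|_{2p}+\|F_{r,s+1}\|_{2p}\big),\qquad r+s<2d.
\end{aligned}
\end{equation}
Since $\E h^{(q)}(Z)=\E[h(Z)H_q(Z)]$, we have $\E F_{r,s}=0$ for $r+s<d$. For
$r+s\ge d$, we have $(1-r/d)_++(1-s/d)_+\le1$. Lemma \ref{lem_flat} and (A3) then
give
\[
\|\E F_{r,s}\|\le2KLN^{-\beta/2}.
\]

Now let $r+s=2d$. If $r\ge d$, the Gram matrix of $(x_a)$ has line norm at most
$KN^{-\beta}$. We absorb the factor $h^{(2d)}(U_a)$ into $y_a$, and bound the norm
of the resulting Gram matrix on a line by its trace, which is at most
$N[h^{(2d)}(U)]^2$. If $r<d$, then $s\ge d$, and the Gram matrix of $(y_a)$ has
line norm at most $K$. In this case we absorb the factor into $x_a$, and by (A2)
the trace is at most $KN^{1-\beta}[h^{(2d)}(U)]^2$. In both cases,
Lemma \ref{lem_flat} shows that
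\[
\|F_{r,s}\|\le2KN^{-\beta/2}\,[h^{(2d)}(U)] .
\]
Together with \eqref{line_h} and \eqref{iter}, these bounds prove \eqref{step1}.

By Markov's inequality, $\|X-X'\|\le t/3$ outside an event of probability at most
$2^{-p}$, for large $N$. By \eqref{free_bd}, $\|X^\free-(X')^\free\|=o(1)$. It is
therefore enough to prove that
\begin{equation}\label{goal}
\PP\big(\dH(\spc(A+X'),\spc(A+(X')^\free))>t/3\big)=o(N^{-2}).
\end{equation}

\medskip\noindent
{\bf Step 2: comparison with a Gaussian matrix.}
Let $\Gamma$ be a centered Gaussian matrix with the same covariance as $X'$,
independent of $g$. For $\lambda\in\R$ and symmetric $M$, set
\[
\Psi(M)=\Tr\big[(\lambda+\ii-A-M)^{-p}(\lambda-\ii-A-M)^{-p}\big]\in(0,N].
\]
We claim that, uniformly in $\lambda$,
\begin{equation}\label{step2}
\big|(\E\Psi(X'))^{1/p}-(\E\Psi(\Gamma))^{1/p}\big|\le Cp^2N^{-1/40}.
\end{equation}
Let $X_\tau=\sqrt\tau\,X'+\sqrt{1-\tau}\,\Gamma$. For $0<\tau<1$,
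\[
\frac d{d\tau}\E\Psi(X_\tau)
=\frac{\E\,D\Psi(X_\tau)[X']}{2\sqrt\tau}
-\frac{\E\,D\Psi(X_\tau)[\Gamma]}{2\sqrt{1-\tau}} .
\]
Since $\E h_b(V_b)=0$, identity \eqref{cov} turns the first term into
\[
\frac1{2N}\sum_{a,b}R'_{ab}\int_0^1
\E\big[D^2\Psi(X_\tau)[E_a,E_b]\,h'_a(V_a)h'_b(V^s_b)\big]\,ds .
\]
By Gaussian integration by parts, the second term equals
\[
\frac1{2N}\sum_{a,b}\Cov\big(h_a(V_a),h_b(V_b)\big)\,\E\,D^2\Psi(X_\tau)[E_a,E_b].
\]
Expressing these covariances through \eqref{cov} as well, we arrive at
\begin{equation}\label{deriv}
\frac d{d\tau}\E\Psi(X_\tau)=\frac1{2N}\sum_{a,b}R'_{ab}\int_0^1
\Cov\big(D^2\Psi(X_\tau)[E_a,E_b],\ h'_a(V_a)h'_b(V^s_b)\big)\,ds .
\end{equation}

In the last covariance, the first variable is a function of $(V,\Gamma)$ and the
second is a function of $(V,\widetilde V)$. The covariance is therefore the mean of
the conditional covariance given $(\Gamma,\widetilde V)$, and we apply \eqref{cov}
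once more, in the variable $V$. The derivative of the second variable falls either
on $h'_a$ or on $h'_b$. In the latter case we exchange the names of $a$ and $b$.
Thus \eqref{deriv} is an integral over $[0,1]^2$ of two terms, with coefficients in
$[0,\frac12]$, each of the form
\begin{equation}\label{third}
\E\sum_aD^3\Psi(X_\tau)[B^1_a,B^2_a,B^3_a].
\end{equation}
Here
\[
B^1_a=\frac{h''_a(V^{(1)}_a)}{\sqrt N}\,E_a,\qquad
B^\nu_a=\frac1{\sqrt N}\sum_bR'_{ab}\,h'_b(V^{(\nu)}_b)\,E_b\quad(\nu=2,3),
\]
and each vector $V^{(\nu)}$ has the law of $V$. Their joint law will not matter.

Let $\Xi$ be the largest of $[(h''_a(V^{(1)}_a))_a]$, $[(h'_a(V^{(2)}_a))_a]$ and
$[(h'_a(V^{(3)}_a))_a]$. By \eqref{line_h}, $\|\Xi\|_{2p}\le C$. Bounding the
operator norm by the Hilbert-Schmidt norm, and using
$\sum_b(R'_{ab})^2\le\|R'\|^2$, we obtain
\[
\|B^\nu_a\|\le CN^{-1/2}N^{2/5}N^{1/40}.
\]
For any vectors $(z_b)$, we have $\sum_a|\sum_bR'_{ab}z_b|^2\le\|R'\|^2\sum_b|z_b|^2$.
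Applying this to $z_b=N^{-1/2}h'_b(V_b^{(\nu)})E_bx$, $x\in\R^N$, and recalling
\eqref{diag}, we get
\[
\Big\|\sum_a(B_a^\nu)^2\Big\|\le CN^{1/20}\,\Xi^2 .
\]
Both bounds hold for $\nu=1$ too.

Differentiating the resolvents shows that $D^3\Psi(M)[B^1,B^2,B^3]$ is a sum of
$2p(2p+1)(2p+2)$ traces $\Tr(B^{\pi(1)}Q_1B^{\pi(2)}Q_2B^{\pi(3)}Q_3)$. In each of
them, $\pi$ is a permutation, and $Q_\nu$ is a product of $n_\nu\ge1$ factors
$(\lambda\pm\ii-A-M)^{-1}$, with $n_1+n_2+n_3=2p+3$. For $r_\nu=(2p+3)/n_\nu$,
\[
\prod_\nu\|Q_\nu\|_{S_{r_\nu}}=\Tr|\lambda+\ii-A-M|^{-2p-3}\le\Psi(M).
\]
By Lemma \ref{lem_trace}, H\"older's inequality and the bound $\Psi\le N$, the
absolute value of \eqref{third} is at most
\[
Cp^3N^{-1/40}\,\E\big[\Xi^2\Psi(X_\tau)\big]
\le Cp^3N^{-1/40}\,\|\Xi\|_{2p}^2\,N^{1/p}\big(\E\Psi(X_\tau)\big)^{1-1/p}.
\]
Hence $|\frac d{d\tau}(\E\Psi(X_\tau))^{1/p}|\le Cp^2N^{-1/40}$, and \eqref{step2}
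follows.

\medskip\noindent
{\bf Step 3: from resolvents to spectra.} Let
\[
\Theta_\lambda(M)=\big(1+\dist(\lambda,\spc(A+M))^2\big)^{-1}.
\]
This quantity is $1$-Lipschitz in $\lambda$, and in $\spc(A+M)$ for the distance
$\dH$. Since $\Theta_\lambda^p\le\Psi\le N\Theta_\lambda^p$, estimate \eqref{step2}
gives
\begin{equation}\label{th1}
\|\Theta_\lambda(X')\|_p=\|\Theta_\lambda(\Gamma)\|_p+o(1).
\end{equation}
We have $\sigma(\Gamma)=\sigma(X')\le\sigma(X)\le C$ by \eqref{free_f}. The map
$g'\mapsto X'$ is Lipschitz for the Hilbert-Schmidt norm, with constant at most
\[
\sqrt{2/N}\;LN^{2/5}\,\|R'\|^{1/2}\le CN^{-1/20}.
\]
The scalar Gaussian Poincar\'e inequality then gives
$v(\Gamma)=v(X')\le CN^{-1/20}$. Thus Proposition \ref{prop_free} and Gaussian
concentration yield, respectively,
\begin{equation}\label{th2}
\|\Theta_\lambda(\Gamma)-\Theta_\lambda((X')^\free)\|_p=o(1),\qquad
\|\Theta_\lambda(X')-\E\Theta_\lambda(X')\|_p\le C\sqrt p\,N^{-1/20}.
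\end{equation}
It follows from \eqref{th1} and \eqref{th2} that
$\|\Theta_\lambda(X')-\Theta_\lambda((X')^\free)\|_p=o(1)$, uniformly in $\lambda$.

Fix $\eta\in(0,1)$. By Markov's inequality and a union bound over
$\lambda\in N^{-1}\Z\cap[-N,N]$,
\[
\sup_{|\lambda|\le N}\big|\Theta_\lambda(X')-\Theta_\lambda((X')^\free)\big|\le\eta
\]
outside an event of probability at most $3N^22^{-p}$, for large $N$. As
$\|X'\|\le LN^{9/10}$ and $\|(X')^\free\|\le C$, both spectra in \eqref{goal} lie in
$[-N,N]$ for large $N$. Taking $\lambda$ in one of them, we see that its squared
distance to the other is at most $\eta/(1-\eta)$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_1} (general case)}\label{SEC_32}

We assume \Hd\ and fix $K,J,\delta$ as in Lemma \ref{lem_pave}. All estimates below
are uniform in $\cI$.

\begin{proposition}\label{prop_norm}
There is $C_1$, depending only on $K,J,\eps$, such that for every $t>0$ and every
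$\psi\in L^4(\g)$ of Hermite rank at least $d$,
\[
\PP\Big(\|\cM(\psi(G))\|>t+C_1\|\psi\|_4
+\frac{C_1}{\sqrt N}\max_{a\in\cI}|\psi(G_a)|\Big)=O(N^{-2}).
\]
\end{proposition}

\begin{proof}
The functionals $f\mapsto\int fH_j\,d\g$ are linearly independent on
$C_c^\infty(\R)$. We may thus fix $\chi_0,\dots,\chi_{d-1}\in C_c^\infty(\R)$ with
$\int\chi_kH_j\,d\g=\ind_{\{j=k\}}$ for $0\le j,k<d$. Put
\begin{equation}\label{def_Pi}
\Pi f=\sum_{j<d}\Big(\int fH_j\,d\g\Big)\chi_j ,
\end{equation}
so that $f-\Pi f$ always has Hermite rank at least $d$. Define
\[
\psi^\sharp=\psi\,\ind_{\{|\psi|>N^{2/5}\}},\qquad
\psi_N=\psi-\psi^\sharp+\Pi\psi^\sharp .
\]
We have $\g(\psi^\sharp\ne0)=O(N^{-8/5})$, so H\"older's inequality gives
$\|\Pi\psi^\sharp\|_\infty=O(N^{-4/5})$. Consequently
$\|\cM(\Pi\psi^\sharp(G))\|=O(N^{-3/10})$. Moreover, $\psi_N$ has Hermite rank at
least $d$ and, for large $N$,
\begin{equation}\label{psiN}
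\|\psi_N\|_4\le\|\psi\|_4+o(1),\qquad\|\psi_N\|_\infty\le2N^{2/5}.
\end{equation}
It remains to treat $\psi^\sharp$ and $\psi_N$.

\medskip\noindent
$\bullet$ {\bf The large entries.}
Call $a$ large if $\psi^\sharp(G_a)\ne0$, and put $k_0=45K\cdot90^\kappa$. If a line
contains more than $k_0$ large indices, then (A1) allows us to pick $45$ of them
greedily, with pairwise correlations at most $1/90$ in absolute value. The covariance
matrix of such a set has norm at most $3/2$. By Proposition \ref{prop_CDP}, a given
such set consists of large indices with probability at most
$\g(\psi^\sharp\ne0)^{30}=O(N^{-48})$. There are at most $2N^{46}$ such sets.

Thus, with probability $1-O(N^{-2})$, every row of the symmetric matrix
$\cM(\psi^\sharp(G))$ has at most $2k_0$ nonzero entries. On this event,
\[
\|\cM(\psi^\sharp(G))\|\le2k_0N^{-1/2}\max_{a\in\cI}|\psi(G_a)| .
\]

The matrix $\cM(\psi_N(G))$ is the sum of at most $J$ matrices, one for each set $\cJ$
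in Lemma \ref{lem_pave}(ii). We bound each of them separately. We may therefore replace
$\cI$ by $\cJ$ and assume that $G=\sqrt{1-\delta}\,U+\sqrt\delta\,W$. With
$h=P_\delta\psi_N$, write
\[
\cM(\psi_N(G))=\cM(h(U))+\cM\big(\psi_N(G)-h(U)\big).
\]

\medskip\noindent
$\bullet$ {\bf The smooth part.}
The function $h$ has Hermite rank at least $d$. By \eqref{smooth} and \eqref{psiN}, it
satisfies the assumptions of Proposition \ref{prop_smooth}, with $L$ independent of $N$.
That proposition with $A=0$, combined with \eqref{free_f}, shows that
\[
\|\cM(h(U))\|\le4\sqrt K\,\|\psi\|_4+t
\]
with probability $1-O(N^{-2})$.

\medskip\noindent
$\bullet$ {\bf The conditionally independent part.}
Given $U$, the entries of $\cM(\psi_N(G)-h(U))$ on and above the diagonal are
independent, centered, and bounded by $4N^{-1/10}$. Let $f=(P_\delta(\psi_N^2))^{1/2}$.
By \eqref{diag}, the conditional value of $\sigma$ for this matrix is at most
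$\sqrt2\,[f(U)]$. Since $\|f\|_4\le\|\psi_N\|_4$ and $\|f\|_\infty\le2N^{2/5}$, Lemma
\ref{lem_line} and Markov's inequality give
\[
\PP\big([f(U)]>2\|\psi\|_4+t\big)\le2^{-2p}
\]
for large $N$. We now apply Proposition \ref{prop_BH} conditionally on $U$. With
probability $1-O(N^{-2})$, and with $C$ universal,
\[
\|\cM(\psi_N(G)-h(U))\|\le C(\|\psi\|_4+t).
\]
Since $t>0$ is arbitrary, adding up these estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_1}]
The bound on $\|X_N^\free\|$ is \eqref{free_f}. Fix $t>0$. Take $h_0\in C_c^\infty(\R)$
close to $\varphi$ in $L^4(\g)$, and put $h=h_0-\Pi h_0$, with $\Pi$ as in
\eqref{def_Pi}. Then $h\in C_c^\infty(\R)$ has Hermite rank at least $d$. As
$\Pi h_0=\Pi(h_0-\varphi)$, we can choose $h_0$ so that $\psi=\varphi-h$ satisfies
$(C_1+4\sqrt K)\|\psi\|_4\le t/4$.

Apply Proposition \ref{prop_smooth} to $h$, and Proposition \ref{prop_norm} to $\psi$,
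both with $t/4$ in place of $t$. Using \eqref{free_f} for $\psi$, and the boundedness of
$h$, we conclude that
\begin{equation}\label{main_est}
\PP\Big(\dH\big(\spc(A_N+X_N),\spc(A_N+X_N^\free)\big)
>t+\frac{C_1}{\sqrt N}\max_{a\in\cI_N}|\varphi(G_a)|\Big)=O(N^{-2}).
\end{equation}
Since $\varphi\in L^4(\g)$, we have
$\sum_{a\in\N^2}\PP(\varphi(G_a)^2>\eta|a|_\infty)<\infty$ for every $\eta>0$. The
Borel-Cantelli lemma therefore gives
\begin{equation}\label{max}
\max_{a\in\{1,\dots,N\}^2}|\varphi(G_a)|=o(\sqrt N)\quad\text{almost surely}.
\end{equation}
A second application of the same lemma, to \eqref{main_est}, completes the proof.
\end{proof}

We end this subsection with two classes of fields to which the theorem applies.

\begin{example}[\textsf{Bounded spectral densities}]\label{exam1}
If $\fm$ is bounded, then \Hd\ holds with $d=1$, and Theorem \ref{thm_1} covers every
centered $\varphi\in L^4(\g)$. For instance, take $\fm=4\cdot\ind_{[-\pi/2,\pi/2]^2}$.
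Here $\rho\notin\ell^1(\Z^2)$, and each $G_a$ is a function of the other variables.
\end{example}

\begin{example}[\textsf{Long memory in both directions}]\label{exam2}
Suppose that $\fm(\xi)\le C|\xi|^{\alpha-2}$ with $\alpha>1/d$. For small $\eps$, we
have $\fm^{1+\eps}\le C'|\xi|^{\alpha'-2}$ for some $\alpha'>1/d$. If $d=1$, the
marginals of this function are bounded. If $d\ge2$, we may take $\alpha'<1$. The
marginals are then $O(|x|^{\alpha'-1})$, and hence lie in $L^{d/(d-1)}(\T)$. So \Hd\
holds in both cases.

If $\fm(\xi)$ is comparable to $|\xi|^{\alpha-2}$, with $1<\alpha d<2$, and $c_d\ne0$,
then $S(\xi)$ is bounded below by a multiple of $|\xi|^{\alpha d-2}$. The covariances of
the entries are then not summable.
\end{example}

\subsection{Proof of Theorem \ref{thm_2}}\label{SEC_33}

\begin{proof}[Proof of Theorem \ref{thm_2}-\rm(i)]
Let $N=m+n$ and $\cI_N=\{1,\dots,m\}\times\{m+1,\dots,N\}$. By stationarity,
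\[
\breve Y_n:=\begin{pmatrix}0&Y_n\\Y_n^T&0\end{pmatrix}
\]
has the law of $\sqrt{N/n}\,X_N$, and $\lambda_{\max}(\breve Y_n)=\|Y_n\|$. Estimate
\eqref{main_est} involves only the law of the matrix. Together with \eqref{max} and the
Borel-Cantelli lemma, it shows that $\|Y_n\|-\Lambda_n\to0$ almost surely, where
$\Lambda_n=\lambda_{\max}(\breve Y_n^\free)$ is a bounded sequence. We have to show that
$\Lambda_n\to\Lambda$.

Let $w_x=(e^{\ii kx})_{1\le k\le m}$ and $w'_y=(e^{-\ii ly})_{1\le l\le n}$. For functions
$u,v$ on $\T$, and matrices $D_1,D_2$ of sizes $m,n$, set
\begin{align*}
\mathsf T(u)&=\int u(x)\,w_xw_x^*\,dx,&
\widehat D_1(x)&=\tfrac1m\,w_x^*D_1w_x,\\
\mathsf T'(v)&=\int v(y)\,w'_y(w'_y)^*\,dy,&
\widehat D_2(y)&=\tfrac1n\,(w'_y)^*D_2w'_y .
\end{align*}
If $D_1=\mathsf T(u)$ and $D_2=\mathsf T'(v)$, then $\widehat D_1=\Phi_m*u$ and
$\widehat D_2=\Phi_n*v$, where $\Phi_k$ is the Fej\'er kernel. Expressing the covariances
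of the entries through $S$, we find
\begin{equation}\label{toep}
\E[Y_nD_2Y_n^T]=\mathsf T(\cK\widehat D_2),\qquad
\E[Y_n^TD_1Y_n]=\tfrac mn\,\mathsf T'(\cK^*\widehat D_1).
\end{equation}

\medskip\noindent
$\bullet$ {\bf Upper bound.}
Let $u,v$ be as in \eqref{def_L}. In \eqref{lehner}, take the block diagonal matrix $D$
with blocks $\mathsf T(u)$ and $\mathsf T'(v)$. The operator Jensen inequality gives
$\mathsf T(u)^{-1}\le\mathsf T(1/u)$, and likewise for $\mathsf T'$. Hence
\[
\Lambda_n\le\max\Big\{\Big\|\frac1u+\cK(\Phi_n*v)\Big\|_{L^\infty(\T)},\
\Big\|\frac1v+\frac mn\,\cK^*(\Phi_m*u)\Big\|_{L^\infty(\T)}\Big\}.
\]
For $T\ge1$, decompose $\fm=\fm'+\fm''$ as in the proof of Lemma \ref{lem_pave}, and write
\[
S=\sum_{q\ge d}q!\,c_q^2\,\fm'*\fm^{*(q-1)}+\sum_{q\ge d}q!\,c_q^2\,\fm''*\fm^{*(q-1)}.
\]
The first sum is at most $T\|\varphi\|_2^2$. By \eqref{young} with $r=d$, and since $\fm$
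is a probability density, the marginals of the second sum are $O(T^{-\eps})$ in
$L^\infty(\T)$. Therefore
\[
\|\cK(\Phi_n*v-v)\|_{L^\infty(\T)}
\le CT\,\|\Phi_n*v-v\|_{L^1(\T)}+CT^{-\eps}\|v\|_{L^\infty(\T)} .
\]
Letting $n\to\infty$ and then $T\to\infty$, we see that the left side tends to zero. The
same holds for $\cK^*$, so $\limsup_n\Lambda_n\le\Lambda$.

\medskip\noindent
$\bullet$ {\bf Lower bound.}
Let $\lambda>\liminf_n\Lambda_n$. Along a subsequence, \eqref{lehner} provides $D>0$ with
$D^{-1}+\E[\breve Y_nD\breve Y_n]\le\lambda I$. Call its diagonal blocks $D_1,D_2$. We test
this inequality on the unit vectors $z=(w_x,0)/\sqrt m$ and $z=(0,w'_y)/\sqrt n$. Since
$z^*D^{-1}z\ge1/(z^*Dz)$, formula \eqref{toep} gives
\[
\frac1{\widehat D_1}+\Phi_m*\cK\widehat D_2\le\lambda,\qquad
\frac1{\widehat D_2}+\frac mn\,\Phi_n*\cK^*\widehat D_1\le\lambda .
\]
Fix $L\ge1/\lambda$. The functions $u_n=\widehat D_1\wedge L$ and
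$v_n=\widehat D_2\wedge L$ take values in $[1/\lambda,L]$, and they satisfy the same
inequalities with $\lambda+1/L$ on the right. Along a further subsequence, they converge
weak-$*$ in $L^\infty(\T)$ to functions $u,v$ with values in $[1/\lambda,L]$.

Let $\chi\ge0$ be continuous on the circle. As $\Phi_m*\chi\to\chi$ uniformly and $S$ is
integrable,
\[
\int\chi\,(\Phi_m*\cK v_n)=\int v_n\,\cK^*(\Phi_m*\chi)\longrightarrow\int\chi\,\cK v .
\]
The inequality $1/u_n\ge2/u-u_n/u^2$ gives $\liminf\int\chi/u_n\ge\int\chi/u$. Hence
$1/u+\cK v\le\lambda+1/L$ almost everywhere. In the same way,
$1/v+c\,\cK^*u\le\lambda+1/L$. Thus $\Lambda\le\lambda+1/L$, and we conclude that
$\Lambda\le\liminf_n\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}-\rm(ii)]
Every entry of $Y_n$ is at most $\|Y_n\|$ in absolute value. It therefore suffices to prove
that
\[
\zeta:=\limsup_{a\in\N^2,\ |a|_\infty\to\infty}\frac{|\varphi(G_a)|}{|a|_\infty^{1/2}}
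=\infty\quad\text{almost surely}.
\]
Shifting the field by $(1,0)$ or $(0,1)$ preserves the law of $\zeta$ and cannot increase
its value. So $\zeta$ is almost surely shift invariant. The field is ergodic because $\rho$
vanishes at infinity, and hence $\zeta$ is constant. We only need to show that
$\PP(\zeta\ge L)>0$ for every $L>0$.

As $\varphi\notin L^4(\g)$, the series $\sum_j4^j\g(|\varphi|>L2^{j/2})$ diverges. We can
thus choose Borel sets $B_j\subset\{|\varphi|>L2^{j/2}\}$ whose measures $\pi_j=\g(B_j)$
satisfy
\[
\pi_j\in\{0\}\cup[8^{-j},4^{-j}],\qquad\sum_{j\ge1}4^j\pi_j=\infty .
\]
Let $Q_j=\{2^{j-1}+1,\dots,2^j\}^2$, and put $\Omega_a=\{G_a\in B_j\}$ for $a\in Q_j$. Take
$a\in Q_i$ and $b\in Q_j$ with $i\le j$, and let $r=|\rho(a-b)|$. Proposition
\ref{prop_CDP} gives $\PP(\Omega_a\cap\Omega_b)\le(\pi_i\pi_j)^{1/(1+r)}$. Recalling that
$\rho\in\ell^\kappa(\Z^2)$, we distinguish three cases.
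\begin{itemize}
\item If $r\le1/j$, the probability is at most $64\pi_i\pi_j$.
\item If $1/j<r\le1/3$, it is at most $4^{-3(i+j)/4}$. There are at most $C4^ij^\kappa$ such
pairs, so their total contribution over all $i\le j$ is finite.
\item If $r>1/3$, it is at most $\pi_i$, and each $a$ has at most $C$ such partners $b$.
\end{itemize}
Hence $\Sigma_k=\sum_{j\le k}\sum_{a\in Q_j}\ind_{\Omega_a}$ satisfies
$\E\Sigma_k\to\infty$ and
\[
\E\Sigma_k^2\le64(\E\Sigma_k)^2+C\,\E\Sigma_k+C .
\]
By the Paley-Zygmund inequality, $\liminf_k\PP(\Sigma_k\ge\frac12\E\Sigma_k)>0$. So
infinitely many $\Omega_a$ occur with positive probability, and on that event
$\zeta\ge L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_3}}\label{SEC_34}

Here $\fm(x,y)=\fm_H(y)$, where the spectral density of fractional Gaussian noise satisfies
$\fm_H(y)\le C(1+|y|^{1-2H})$. If $H<1-\frac1{2d}$, then $(2H-1)\frac d{d-1}<1$, so \Hd\
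holds for small $\eps$. Both parts of Theorem \ref{thm_2} then apply, and it remains to
compute $\Lambda$.

Since $S$ depends only on $y$, replacing $u$ by its mean does not increase the maximum in
\eqref{def_L}. For constant $u$, some admissible $v$ makes this maximum at most $\lambda$ if
and only if
\[
cu\|S\|_\infty<\lambda\qquad\text{and}\qquad
\frac1u+\int_\T\frac{S(y)}{\lambda-cuS(y)}\,dy\le\lambda ,
\]
the best choice being $v=1/(\lambda-cuS)$. The substitution $u=\lambda\theta$ shows that
$\Lambda^2$ is the right side of \eqref{lim_fgn}.

Suppose now that $H\ge1-\frac1{2d}$, and put
$\Sigma_{n,i}=n^{-1/2}\sum_{j=1}^n\varphi(G_{(i,j)})$. There are constants $s_n\to\infty$
such that $\Sigma_{n,1}/s_n$ converges in law to a nondegenerate limit. This is
\cite[Theorem 1$'$]{BM83} for $H=1-\frac1{2d}$, and \cite{DM79,Taq79} for larger $H$. Hence
$\PP(|\Sigma_{n,1}|\ge\eta s_n)\ge2\eta$ for some $\eta>0$ and all large $n$.

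The rows are independent. By Hoeffding's inequality and the Borel-Cantelli lemma, almost
surely at least $\eta m$ indices $i\le m$ satisfy $|\Sigma_{n,i}|\ge\eta s_n$, for all large
$n$. Applying $Y_n$ to the constant unit vector, we obtain
\[
\|Y_n\|^2\ge\frac1n\sum_{i=1}^m\Sigma_{n,i}^2\ge\frac mn\,\eta^3s_n^2\longrightarrow\infty .
\]
This completes the proof of Theorem \ref{thm_3}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BS98}
Z.D.~Bai and J.W.~Silverstein,
{\it No eigenvalues outside the support of the limiting spectral distribution of
large-dimensional sample covariance matrices},
Ann. Probab. 26 (1998), 316--345.

\bibitem{BSY88}
Z.D.~Bai, J.W.~Silverstein and Y.Q.~Yin,
{\it A note on the largest eigenvalue of a large dimensional sample covariance matrix},
J. Multivariate Anal. 26 (1988), 166--168.

\bibitem{BY88}
Z.D.~Bai and Y.Q.~Yin,
{\it Necessary and sufficient conditions for almost sure convergence of the largest
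eigenvalue of a Wigner matrix},
Ann. Probab. 16 (1988), 1729--1741.

\bibitem{BBH23}
A.S.~Bandeira, M.T.~Boedihardjo and R.~van Handel,
{\it Matrix concentration inequalities and free probability},
Invent. Math. 234 (2023), 419--487.

\bibitem{BCSH}
A.S.~Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel,
{\it Matrix concentration inequalities and free probability II. Two-sided bounds and
applications}, arXiv:2406.11453.

\bibitem{BLNH}
A.S.~Bandeira, K.~Lucca, P.~Nizi\'c-Nikolac and R.~van Handel,
{\it Matrix chaos inequalities and chaos of combinatorial type}, arXiv:2412.18468.

\bibitem{BH16}
A.S.~Bandeira and R.~van Handel,
{\it Sharp nonasymptotic bounds on the norm of random matrices with independent entries},
Ann. Probab. 44 (2016), 2479--2506.

\bibitem{BDM26}
M.~Banna, I.-M.~Dabo and F.~Merlev\`ede,
{\it Spectral universality for matrices with non-linear correlated entries},
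arXiv:2609.39793.

\bibitem{BMP15}
M.~Banna, F.~Merlev\`ede and M.~Peligrad,
{\it On the limiting spectral distribution for a large class of random matrices with
correlated entries}, arXiv:1312.0037.

\bibitem{BK99}
A.~Boutet de Monvel and A.~Khorunzhy,
{\it On the norm and eigenvalue distribution of large random matrices},
Ann. Probab. 27 (1999), 913--944.

\bibitem{BrH24}
T.~Brailovskaya and R.~van Handel,
{\it Universality and sharp matrix concentration inequalities},
Geom. Funct. Anal. 34 (2024), 1734--1838.

\bibitem{BM83}
P.~Breuer and P.~Major,
{\it Central limit theorems for non-linear functionals of Gaussian fields},
J. Multivariate Anal. 13 (1983), 425--441.

\bibitem{Cha09}
S.~Chatterjee,
{\it Fluctuations of eigenvalues and second order Poincar\'e inequalities},
Probab. Theory Related Fields 143 (2009), 1--40.

\bibitem{CDP15}
W.-K.~Chen, N.~Dafnis and G.~Paouris,
{\it Improved H\"older and reverse H\"older inequalities for Gaussian random vectors},
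Adv. Math. 280 (2015), 643--689.

\bibitem{DM79}
R.L.~Dobrushin and P.~Major,
{\it Non-central limit theorems for non-linear functionals of Gaussian fields},
Z. Wahrsch. Verw. Gebiete 50 (1979), 27--52.

\bibitem{EKS19}
L.~Erd\H os, T.~Kr\"uger and D.~Schr\"oder,
{\it Random matrices with slow correlation decay},
Forum Math. Sigma 7 (2019), e8.

\bibitem{FMPW26}
Z.~Fan, R.~Ma, E.~Paquette and Z.~Wang,
{\it Anisotropic local law for non-separable sample covariance matrices},
arXiv:2602.17960.

\bibitem{HP93}
U.~Haagerup and G.~Pisier,
{\it Bounded linear operators between $C^*$-algebras},
Duke Math. J. 71 (1993), 889--925.

\bibitem{Leh99}
F.~Lehner,
{\it Computing norms of free operators with matrix coefficients},
Amer. J. Math. 121 (1999), 453--486.

\bibitem{MPZ26}
P.~Mansanarez, G.~Poly and G.~Zheng,
{\it Breuer-Major-Donsker invariance principle}, arXiv:2607.11469.

\bibitem{MSS15}
A.W.~Marcus, D.A.~Spielman and N.~Srivastava,
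{\it Interlacing families II: Mixed characteristic polynomials and the Kadison-Singer
problem}, Ann. of Math. 182 (2015), 327--350.

\bibitem{MNT19}
F.~Merlev\`ede, J.~Najim and P.~Tian,
{\it Unbounded largest eigenvalue of large sample covariance matrices: asymptotics,
fluctuations and applications}, arXiv:1802.01874.

\bibitem{PP16}
C.~Peligrad and M.~Peligrad,
{\it The limiting spectral distribution in terms of spectral density}, arXiv:1601.04362.

\bibitem{Pis86}
G.~Pisier,
{\it Probabilistic methods in the geometry of Banach spaces},
Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Rek22}
J.~Reker,
{\it On the operator norm of a Hermitian random matrix with correlated entries},
arXiv:2103.03906.

\bibitem{Taq79}
M.S.~Taqqu,
{\it Convergence of integrated processes of arbitrary Hermite rank},
Z. Wahrsch. Verw. Gebiete 50 (1979), 53--83.

\bibitem{Tro12}
J.A.~Tropp,
{\it User-friendly tail bounds for sums of random matrices},
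Found. Comput. Math. 12 (2012), 389--434.

\bibitem{YBK88}
Y.Q.~Yin, Z.D.~Bai and P.R.~Krishnaiah,
{\it On the limit of the largest eigenvalue of the large dimensional sample covariance
matrix}, Probab. Theory Related Fields 78 (1988), 509--521.

\end{thebibliography}

\end{document}
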